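\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, amsthm, booktabs}
\usepackage[colorlinks, allcolors=blue!50!black]{hyperref}
\usepackage{xcolor}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{challenge}[theorem]{Challenge}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\EE{\mathbb E}
\def\FF{\mathbb F}
\def\PP{\mathcal P}
\def\OO{\mathcal O}
\def\OT{\widetilde{\mathcal O}}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator\poly{poly}
\DeclareMathOperator\cut{cut}
\DeclareMathOperator\grow{grow}

\begin{document}

\title{Noise-Resilient Fingerprinting with Order-Optimal Length \\
       and Polylogarithmic-Time Tracing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fingerprinting code gives each of $n$ users a marked copy of a document so that a forgery assembled by at most $k$ of them can be traced to a guilty user, except with probability $\eps$. One would like such a code to have
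(i) the optimal length $\OO(k^2 \log(n/\eps))$,
(ii) tracing time polynomial in its length instead of in $n$,
(iii) a key of polynomial size, and
(iv) tolerance to noise.
Codes with property (i) and codes with property (ii) have been known since 2003, but to our knowledge no code has both. We construct \emph{Bingo codes}, which have all four properties for all $n$, $k$, and $\eps$. For fixed $k$, they also reach the rate of the joint decoders of Amiri--Tardos and Moulin. Those decoders examine about $n^k$ coalitions, whereas ours runs in expected time nearly linear in $\log n$.

\smallskip

The construction uses the birthday-tagged code fragments of Guruswami and Wang's Gacha group testing. A secret shuffle forces one and the same pirate to leave nearly all of her fragments in the forgery, and the birthdays tell the tracer which fragments are hers. The outer code can then have rate close to $1$, however large the coalition is.
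\end{abstract}

\section{Introduction}

Fingerprinting protects a document by hiding a different codeword in each copy. The difficulty is collusion: $k$ pirates can compare their copies and mix them wherever they differ. Boneh and Shaw \cite{BS98} formalized this attack as the \emph{marking assumption}. Codes that withstand it have since been used for traitor tracing \cite{BN08}, for lower bounds in differential privacy \cite{BUV14}, and for watermarking language models \cite{CHS24}.

One line of work minimizes the \textbf{length} $m$. In 2003, Tardos \cite{Tar08} achieved $m = \OO(k^2 \log(n/\eps))$ and proved a matching lower bound for all reasonably small $\eps$. For fixed $k$, Amiri and Tardos \cite{AT09} and Moulin \cite{Mou08} raised the rate $\log_2(n)/m$ to the value of a mutual-information game \cite{HM12}. These codes are traced by exhaustive search. Tardos scores each of the $n$ users, and the higher rates require scoring sets of up to $k$ users. For fixed $k$ and $\eps$, both take time exponential in $m$.

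Another line of work asks for \textbf{fast tracing}, meaning time $\poly(m)$ as is usual in coding theory. This matters when there are many users \cite{CHS24}, and it is indispensable when a user is identified by an arbitrary string \cite{NWZ16}. Barg, Blakley, and Kabatiansky \cite{BBK03} gave the first such codes, at a rate exponentially small in $k$. Cotrina-Navau and Fern\'andez \cite{CF10} obtained length $\OO(k^6 \log(k/\eps) \log n)$. Laarhoven \cite{Laa19} kept Tardos's code and accelerated the search with a nearest-neighbor data structure, which stores all $n$ codewords and whose advantage fades as $k$ grows. As far as we know, it has remained open whether fast tracing is compatible with optimal length.

We show that it is. The starting point is an idea from group testing. In Gacha \cite{GW23}, Guruswami and Wang cut an encoded identity into fragments and attach to each fragment a short hash of the identity, the \emph{birthday}. When fragments of several people are mixed, sorting by birthday separates them. In group testing every sick person contributes fragments, whereas pirates may choose whose fragments to reveal. We remove that choice with a secret shuffle of the positions, a device used in \cite{BS98, BUV14} and, for a single sender, in \cite{Lip94, Smi07}. Single fragments are detected by variants of the decoders of \cite{Tar08} and \cite{Mou08, AT09}. To make $\eps$ exponentially small, we give each user many birthdays and link them along an expander, following \cite{GLPS17, LNNT16}. We call the result a \emph{Bingo code}, since the game ends when one pirate's card is full.

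\begin{theorem} [Main theorem] \label{thm:main}
Fix $0 \leq \beta < 1/2$ and $0 < \gamma \leq 1$. For all $n \geq k \geq 2$ and $0 < \eps < 1$, there is a binary fingerprinting code for $n$ users, of length
\[ m = \OO(k^2 \log(n/\eps)), \]
that has error at most $\eps$ against $k$ pirates who may violate the marking assumption in $\beta m$ positions. Generating the key takes time $\poly(m)$ and computing a codeword takes time $\OT(m)$. Tracing takes time $\OT(k^{2+\gamma} m)$ in expectation and $\poly(m)$ in the worst case. The hidden constants depend only on $\beta$ and $\gamma$.
\end{theorem}

Let $R_{k,q}$ be the rate of joint decoding over an alphabet of size $q$; see \eqref{eq:game} for its definition.

\begin{theorem} [High-rate Bingo] \label{thm:rate}
Fix $k, q \geq 2$ and $0 < R < R_{k,q}$. For every large $m$, there is a $q$-ary fingerprinting code of length $m$ for $\lfloor 2^{Rm} \rfloor$ users that has error $2^{-\Omega(m)}$ against $k$ pirates who obey the marking assumption. Generating the key takes time $\poly(m)$ and computing a codeword takes time $\OT(m)$. Tracing takes time $\OT(m)$ in expectation and $\OT(m^2)$ in the worst case.
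\end{theorem}

\paragraph{The plan of the paper.}
Section~\ref{sec:problem} defines the problem and compares results.
Section~\ref{sec:toy} builds a toy version with one birthday per user.
Section~\ref{sec:gadget} adds the gadgets that handle small $\eps$.
Section~\ref{sec:joint} brings in joint decoding.
Section~\ref{sec:wrap} chooses the parameters for both theorems.

\section{Problem Statement and Existing Solutions} \label{sec:problem}

\subsection{Notation and the tracing game}

A \emph{fingerprinting code} of length $m$ over an alphabet $\Sigma$ consists of a random secret key, an encoder, and a tracer. Using the key, the encoder maps each user $u \in [n]$ to a codeword $x(u) \in \Sigma^m$. A nonempty coalition $K \subseteq [n]$ of at most $k$ \emph{pirates} is fixed before the key is drawn. The pirates see their own codewords and output a \emph{forgery} $y \in \Sigma^m$. Their strategy may be randomized and computationally unbounded.

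Position $j$ is a \emph{violation} if $y_j \notin \{x_j(u) : u \in K\}$. The marking assumption forbids violations; for $|\Sigma| > 2$ this is known as the restricted-digit model. Theorem~\ref{thm:main} allows $\beta m$ violations, placed wherever the pirates like. Given $y$ and the key, the tracer accuses one user or gives up. The code has \emph{error at most $\eps$} if, for every coalition and strategy, a member of $K$ is accused with probability at least $1 - \eps$.

We write $\nu \coloneqq \lceil \log_2(n/\eps) \rceil$ and let $\OT$ hide powers of $\log m$. Algorithms have random access to the key and can draw uniformly random integers. Bounds on expected time hold for every admissible strategy, and the expectation is over the key and all coins.

\subsection{The rate of joint decoding}

A \emph{bias} is a probability distribution $p$ on $\Sigma$. A \emph{design} is a finitely supported distribution $\PP$ on biases. Draw $p \sim \PP$, then draw $X_1, \dotsc, X_k$ independently from $p$, and pass them through a channel $\theta$ to obtain $Y$. Call $\theta$ \emph{legal} if its output is always one of its inputs. For $|\Sigma| = q$, with information measured in bits, define
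\begin{equation} \label{eq:game}
    R_{k,q} \coloneqq \sup_{\PP} \min_{\text{legal } \theta}
    \frac1k I(X_1, \dotsc, X_k ; Y \mid p).
\end{equation}
This quantity is called the joint fingerprinting capacity in \cite{HM12}. It is the highest achievable rate that we know of in the literature, even with unlimited tracing time. We use only the definition \eqref{eq:game} and rely on no converse.

\subsection{How the new results compare}

Table~\ref{tab:compare} lists the closest earlier results. Theorem~\ref{thm:main} keeps the order of Tardos's length and replaces the factor $n$ in his tracing time by $k^{2+\gamma}$, up to logarithms. It tolerates every $\beta < 1/2$, which Steinke and Ullman \cite{SU15} achieved with a tracer that scores all users. Theorem~\ref{thm:rate} shows that the extra rate offered by joint decoding needs no search over coalitions, or even over users.

We do not claim that the factor $k^{2+\gamma}$ is optimal, and our constants are far from practical. Also, Tardos's code protects innocent users from coalitions of any size, using a key of size proportional to $n$. Our guarantees are for coalitions of size at most $k$.

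\begin{table}
\caption{Codes for $n$ users and $k$ pirates. In the last two rows, $k$ and $q$ are fixed.}
\label{tab:compare}
\medskip
\centering\small
\begin{tabular}{cccc}
\toprule
Reference & Length or rate & Tracing time & Remark \\
\midrule
Boneh--Shaw \cite{BS98} & $\OO(k^4 \nu \log(1/\eps))$ & $\Omega(n)$ & \\
Tardos \cite{Tar08} & $\OO(k^2 \nu)$ & $\OO(nm)$ & \\
Laarhoven \cite{Laa19} & $\OO(k^2 \nu)$ & $\OO(n^{\rho} m)$ & $\rho \to 1$ as $k$ grows \\
Barg et al.\ \cite{BBK03} & rate $2^{-\Theta(k)}$ & $\poly(m)$ & fixed $k$ \\
Cotrina-Navau--Fern\'andez \cite{CF10} & $\OO(k^6 \log(k/\eps) \log n)$ & $\poly(m)$ & \\
\textbf{Bingo} (Theorem~\ref{thm:main}) & $\OO(k^2 \nu)$ & $\OT(k^{2+\gamma} m)$ expected & any $\beta < 1/2$ \\
\midrule
Joint decoding \cite{AT09, Mou08} & any rate $< R_{k,q}$ & $n^k \poly(m)$ & \\
\textbf{High-rate Bingo} (Theorem~\ref{thm:rate}) & any rate $< R_{k,q}$ & $\OT(m)$ expected & error $2^{-\Omega(m)}$ \\
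\bottomrule
\end{tabular}
\end{table}

\section{A Toy Version of Bingo: One Birthday per User} \label{sec:toy}

This section reaches length $\OO(k^2 \nu)$ with tracing time $\poly(k, \log n, 1/\eps)$. We first look at why ordinary concatenation falls short.

\subsection{A first attempt that loses a factor of $k$}

Divide the positions into $M$ \emph{batches} of $\ell$ positions each, so that $m = M\ell$. An outer code assigns to user $u$ a \emph{label} $s_i(u)$ in each batch $i$, taken from a set of $Q$ labels. Each label is written with a Tardos code for $Q$ users, so $\ell \approx k^2 \log Q$. If $Q$ is small, the tracer can afford to score every label.

The pirates can respond by taking turns, each copying her own codeword into $M/k$ of the batches. The tracer then learns only about $(M/k) \log Q$ bits about each pirate, which suggests a length of order $k^3 \log n$. Even if the tracer saw all labels of all pirates, it would have to decide which labels belong together, and doing so by minimum distance forces the outer rate down to about $1/k$ or less. Birthdays will solve this second problem. We state the first one as a challenge.

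Call a batch \emph{separating} if the pirates have distinct labels in it. A label is \emph{innocent} in a batch if no pirate has it there. Suppose that the tracer computes a list of labels for each batch. A separating batch $i$ is \emph{faithful to} a pirate $u$ if its list contains $s_i(u)$ and contains no innocent label.

\begin{challenge} \label{cha:faithful}
With $\ell = \OO(k^2 \log Q)$, compute lists such that nearly all separating batches are faithful to one and the same pirate.
\end{challenge}

\subsection{Hiding the batches from the pirates} \label{sec:shuffle}

Fix a design $\PP$ and the label maps $s_1, \dotsc, s_M$. The \emph{shuffled code} is generated as follows.
\begin{itemize}
\itemsep=0ex
\item For each slot $(i, i') \in [M] \times [\ell]$, independently draw a bias from $\PP$.
\item For each slot and each label $a$, independently draw a table entry $X_{i,i'}(a)$ from the bias of that slot.
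\item Draw a uniformly random bijection $\pi\colon [M] \times [\ell] \to [m]$.
\end{itemize}
User $u$ receives the symbol $X_{i,i'}(s_i(u))$ in position $\pi(i, i')$. The biases, the table, and $\pi$ belong to the key. Later the label maps will be random too. They will be independent of everything above, so we can condition on them.

Let $J$ be the set of positions of the separating batches and let $N \coloneqq |J|$. For $j \in J$, let $p_j$ be the bias at position $j$ and let $x_j \in \Sigma^K$ hold the pirates' symbols there. We call $(p_j, x_j)$ a \emph{column}. Whenever we analyze the shuffled code, we condition on the pirates' coins and on the biases, table entries, and $\pi$-values of the non-separating batches. This fixes $J$.

\begin{lemma} [Batches are invisible] \label{lem:blind}
Under this conditioning, the following hold.
\begin{itemize}
\itemsep=0ex
\item[(a)] The columns are independent copies of $(p, X)$, where $p \sim \PP$ and $X = (X_u)_{u \in K}$ is iid from $p$. The forgery is a function of $(x_j)_{j \in J}$.
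\item[(b)] Given the columns, the positions of any $t$ fixed separating batches form a uniformly random subset of $J$ of size $t\ell$.
\item[(c)] Given the columns and $\pi$, the table entries of innocent labels in separating batches are independent, and each follows the bias of its position.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on $\pi$ as well. In a separating batch the pirates read distinct table entries, so the columns have the law stated in (a). Their symbols outside $J$ and their coins are fixed, which gives the rest of (a). The law of the columns does not depend on $\pi$. Hence, given the columns, $\pi$ is still a uniform bijection from the separating slots to $J$, which is (b). For (c), note that the columns involve no table entry of an innocent label.
\end{proof}

\subsection{Some pirate has a high score} \label{sec:score}

Let $\Sigma = \{0, 1\}$ for the rest of this section. We use a version of Tardos's design with the symmetric score of \cite{SKC08}, padded with constant columns as in \cite{BUV14, SU15}. The argument follows the lines of those works. We give it in full because we need an exponential tail bound in the presence of violations.

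By increasing $\beta$ slightly, assume that it is rational. Put
\[
    \eta \coloneqq \frac{1 - 2\beta}{4} \leq \frac14, \qquad
    G \coloneqq \Bigl\lceil \frac{9k}{\eta} \Bigr\rceil \leq \frac{10k}{\eta}, \qquad
    \tau \coloneqq \frac{\eta^2}{3k}, \qquad
    c \coloneqq \frac{\eta^4}{432}.
\]
The design draws a number $r$ that equals $0$ or $1$ with probability $(1 - \eta)/2$ each, and is otherwise uniform on the grid $\{(i - 1/2)/G : i \in [G]\}$. The bias gives the symbol $1$ probability $\phi(r) \coloneqq 3r^2 - 2r^3$. For $0 < r < 1$, define
\[
    U(r, 1) \coloneqq \frac{\phi'(r)}{\phi(r)}, \qquad
    U(r, 0) \coloneqq \frac{-\phi'(r)}{1 - \phi(r)},
\]
and let $U \coloneqq 0$ when $r \in \{0, 1\}$. We have $\phi = r^2(3 - 2r)$, $1 - \phi = (1 - r)^2(1 + 2r)$, and $\phi' = 6r(1 - r)$. So for $0 < r < 1$ and a bit drawn from the bias,
\begin{equation} \label{eq:moments}
    \EE[U \mid r] = 0, \qquad
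    \EE[U^2 \mid r] = \frac{36}{(3 - 2r)(1 + 2r)} \leq 12, \qquad
    |U| \leq \frac{2}{\min(r, 1 - r)}.
\end{equation}
In particular, $|U| \leq 4G$ under the design. Let $T \coloneqq \sum_{u \in K} U(r, X_u)$. Then $|T| \leq 4Gk$ and $\EE T^2 \leq 12k\eta \leq 3k$.

For $x \in \{0, 1\}^K$, let $\mu(x) \coloneqq \EE[T \one_{X = x}]$. Let $\chi(x)$ be $1$ if $x$ is all ones, $-1$ if $x$ is all zeros, and $0$ otherwise.

\begin{lemma} [Only unanimous columns matter] \label{lem:column}
$\sum_x |\mu(x) - \eta\chi(x)| \leq \eta^2$.
\end{lemma}

\begin{proof}
Let $L_x(r) \coloneqq \Pr[X = x \mid r]$, a polynomial in $r$. On $(0, 1)$ we have $L_x' = L_x T$, where $T$ is evaluated at $(r, x)$. Thus $\mu(x)/\eta$ is the average of $L_x'$ over the grid, while $\chi(x) = L_x(1) - L_x(0) = \int_0^1 L_x'$. By the product rule,
\[
    L_x'' = L_x \cdot \Bigl( T^2 - \sum_u U(r, x_u)^2 \Bigr)
    + \sum_u \pm \phi''(r) \prod_{u' \neq u} \Pr[X_{u'} = x_{u'} \mid r].
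\]
Using \eqref{eq:moments} and $|\phi''| \leq 6$, we get $\sum_x |L_x''(r)| \leq 12k + 12k + 12k$. A uniform point of $[0, 1]$ is at average distance $1/(4G)$ from the grid. So the errors of the midpoint rule, summed over $x$, are at most $9k/G \leq \eta$.
\end{proof}

Write $\sigma_j \coloneqq 2y_j - 1$, and let $r_j$ and $T_j$ be the values of $r$ and $T$ at position $j$.

\begin{lemma} [There is a ringleader] \label{lem:leader}
Suppose that $N \geq (1 - \eta)m$. Except with probability $2k e^{-cm/k^2}$, some pirate $u$ satisfies
\[
    \sum_{j \in J} \sigma_j U(r_j, x_j(u)) \geq 3\tau N
    \qquad\text{and}\qquad
    \sum_{j \in J} U(r_j, x_j(u))^2 \leq 12N.
\]
\end{lemma}

\begin{proof}
Charge a penalty $\omega \coloneqq 4\eta/(1 - \eta) \leq 4/3$ for each violation, and let
\[ Z \coloneqq \sum_{j \in J} \bigl( \sigma_j T_j + \omega \one_{j \text{ is a violation}} \bigr). \]
For one column and an output bit $a$, let $W_a \coloneqq (2a - 1)T + \omega \one_{a \notin X}$. We claim that
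\begin{equation} \label{eq:gain}
    \sum_x \min_a \EE[W_a \one_{X = x}] \geq 2\eta - \eta^2.
\end{equation}
By Lemma~\ref{lem:column}, replacing $\mu$ by $\eta\chi$ changes the sum by at most $\eta^2$. After this replacement, a mixed $x$ contributes $0$. A unanimous $x$ contributes $\eta$ if $a$ agrees with it, and at least $-\eta + \omega(1 - \eta)/2 = \eta$ if not. This proves \eqref{eq:gain}.

Let $\lambda \coloneqq \eta/(5Gk)$, so that $|\lambda W_a| \leq 1$. Recall that $e^z \leq 1 + z + z^2$ for $|z| \leq 1$. We have $W_a^2 \leq 2T^2 + 4$, the mean of the right side is at most $8k$, and $8k\lambda \leq \eta^2$. Therefore
\[
    \sum_x \max_a \EE[e^{-\lambda W_a} \one_{X = x}]
    \leq 1 - \lambda(2\eta - \eta^2) + 8k\lambda^2
    \leq e^{-\lambda(2\eta - 2\eta^2)}.
\]
Expand $\EE e^{-\lambda Z}$ as a sum over the values of $(x_j)_{j \in J}$. By Lemma~\ref{lem:blind}(a), the forgery is fixed within each term and the term factors over $j$. Bounding each factor by its maximum over $a$ gives $\EE e^{-\lambda Z} \leq e^{-\lambda(2\eta - 2\eta^2)N}$. By Markov's inequality, $Z \geq (2\eta - 3\eta^2)N$ except with probability $e^{-\lambda\eta^2 N}$. The total penalty is at most
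\[
    \omega\beta m \leq \frac{2\eta(1 - 4\eta)}{(1 - \eta)^2} N \leq (2\eta - 4\eta^2)N.
\]
Hence $\sum_{j \in J} \sigma_j T_j \geq \eta^2 N$, and some pirate contributes at least $\eta^2 N/k = 3\tau N$.

For the second inequality, fix a pirate. Her variables $U^2/(16G^2)$ are independent, lie in $[0, 1]$, and have mean at most $3/(16G^2)$. Since $e^z \leq 1 + 2z$ on $[0, 1]$, Markov's inequality bounds the probability that $\sum U^2 > 12N$ by $e^{-6N/(16G^2)}$. Take a union bound over the pirates. Each of these at most $k + 1$ failure probabilities is at most $e^{-cm/k^2}$.
\end{proof}

\subsection{Lists that meet Challenge~\ref{cha:faithful}} \label{sec:lists}

The \emph{score} of label $a$ in batch $i$ is
\[ \frac1\ell \sum_{i' \in [\ell]} \sigma_{\pi(i,i')} \, U\bigl(r_{\pi(i,i')}, X_{i,i'}(a)\bigr). \]
The tracer computes every score to within $\tau/2$ and lists the labels whose computed score is at least $3\tau/2$. This takes time $\OT(Qm)$. Every label with score at least $2\tau$ is listed, and every listed label has score at least $\tau$.

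\begin{proposition} [The ringleader shows up almost everywhere] \label{pro:simple}
Suppose that at least $(1 - \eta)M$ batches are separating, and let $t \geq 1$ be an integer. Except with probability
\[ 2k e^{-cm/k^2} + 2 \binom Mt \bigl( Q e^{-c\ell/k^2} \bigr)^t, \]
there is a pirate to whom all but at most $2(t - 1)$ of the separating batches are faithful.
\end{proposition}

\begin{proof}
Let $Z_1, \dotsc, Z_s$ be independent with $|Z_i| \leq 4G$ and $\EE Z_i^2 \leq 12$. Apply Markov's inequality and $e^z \leq 1 + z + z^2$ with $z = \pm\tau Z_i/24$. Since $\tau^2/48 = c/k^2$, this gives
\begin{align}
    \Pr\Bigl[ \sum Z_i \geq \tau s \Bigr] &\leq e^{-cs/k^2}
        && \text{if all means are $0$,} \label{eq:upper} \\
    \Pr\Bigl[ \sum Z_i \leq 2\tau s \Bigr] &\leq e^{-cs/k^2}
        && \text{if all means are at least $3\tau$.} \label{eq:lower}
\end{align}
The moment generating function of a sum sampled without replacement is at most that of the sum sampled with replacement \cite[Theorem~4]{Hoe63}. So \eqref{eq:lower} also holds for sampling without replacement from a population with these moments.

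Condition on columns for which Lemma~\ref{lem:leader} provides a pirate $u$. If $t$ given separating batches all omit her label, then her average score over their $t\ell$ positions is below $2\tau$. By Lemma~\ref{lem:blind}(b) and \eqref{eq:lower}, this has probability at most $e^{-ct\ell/k^2}$. There are at most $\binom Mt$ choices of batches.

Next condition on $\pi$ too, and choose $t$ separating batches and one innocent label in each. By Lemma~\ref{lem:blind}(c), \eqref{eq:moments}, and \eqref{eq:upper}, all $t$ labels are listed with probability at most $e^{-ct\ell/k^2}$. There are at most $\binom Mt Q^t$ choices.

Outside these events, at most $t - 1$ separating batches omit the label of $u$, and at most $t - 1$ list an innocent label.
\end{proof}

\subsection{Sorting the lists by birthday}

We now take Gacha's code \cite{GW23} as the outer code. Let $w \coloneqq \lceil \log_2(2k^2\nu/\eps) \rceil$, let $\FF$ be the field of size $2^w$, and let $M \coloneqq \lceil \nu/w \rceil$. Read user $u$ as a polynomial $g_u$ over $\FF$ of degree less than $M$. Fix distinct points $a_1, \dotsc, a_M \in \FF$, draw $a_0 \in \FF$ uniformly, and set
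\[ s_i(u) \coloneqq \bigl( g_u(a_0), g_u(a_i) \bigr). \]
The first component is the birthday and the second is a fragment. The tracer looks for a birthday that occurs exactly once in each of the $M$ lists, and interpolates the fragments attached to it.

\begin{theorem} [Toy Bingo] \label{thm:toy}
With $\ell \coloneqq \lceil 5k^2w/c \rceil$, this code has length $\OO(k^2\nu)$, error at most $\eps$, and tracing time $\poly(k, \log n, 1/\eps)$.
\end{theorem}

\begin{proof}
Some two pirates share a birthday with probability at most $\binom k2 M/2^w \leq \eps/4$. Otherwise all batches are separating. Apply Proposition~\ref{pro:simple} with $t = 1$ and $Q = 2^{2w}$. Except with probability $(2k + 2MQ)2^{-5w} \leq \eps/2$, all batches are faithful to one pirate. Then the tracer finds a birthday, and any birthday that it finds comes with the fragments of a single pirate. Finally, $w = \OO(\nu)$, so $M\ell = \OO(k^2\nu)$.
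\end{proof}

\section{Gadgets that Drive the Error Down} \label{sec:gadget}

A single birthday needs about $\log(1/\eps)$ bits to avoid collisions, and the tracer enumerates all birthdays. To make $\eps$ exponentially small, we use $D$ \emph{blocks}. Each block resembles the toy code and has its own short birthday. A few blocks may now fail.

\subsection{Four standard tools} \label{sec:tools}

\paragraph{Expanders.}
There are constants $d$ and $D_0 \geq 400$ such that, for each $D \geq D_0$, one can construct in time $\poly(D)$ a $d$-regular graph $H$ on $[D]$ whose nontrivial eigenvalues have absolute value at most $d/100$ \cite{Alo21}. Let $e(A, B)$ count the ordered adjacent pairs in $A \times B$. The expander mixing lemma gives
\begin{equation} \label{eq:mix}
    e(B, B) \leq d|B| \Bigl( \frac{|B|}{D} + \frac1{100} \Bigr),
    \qquad
    e(A, B) = 0 \implies |A||B| \leq \frac{D^2}{10^4}.
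\end{equation}

\paragraph{Error-correcting codes.}
For each $\rho < 1$ there is an $\alpha \in (0, 1)$ with the following property. For every large $L$ there is a binary code of length $L$ with at least $2^{\rho L}$ codewords that, after $\poly(L)$ preprocessing, can be encoded and decoded from $\alpha L$ errors in time $L \poly(\log L)$. A Reed--Solomon code concatenated with a tabulated inner code will do \cite{For66, Jus76}.

\paragraph{Sparse cuts.}
A partition of a graph's vertices into two nonempty sides is \emph{$\psi$-sparse} if the number of crossing edges is at most $\psi$ times the size of the smaller side. Let $\psi \coloneqq 1/(5400d)$. If a graph with $L$ vertices and maximum degree at most $d$ has a $\psi$-sparse cut, then one can find a $(1/30)$-sparse cut with probability $1 - \zeta$ in time $L \poly(\log L) \log(1/\zeta)$. This is spectral partitioning \cite{Mih89, Vis13}. Indeed, after adding loops to make the graph $d$-regular, the normalized Laplacian has second eigenvalue at most $2\psi/d$. The power method finds a vector orthogonal to the constants with Rayleigh quotient at most $3\psi/d$, and a sweep gives a $\sqrt{6\psi d}$-sparse cut. The procedure checks its answer, so every cut it returns is $(1/30)$-sparse.

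\paragraph{Limited independence.}
Evaluating a random polynomial of degree at most $k$ over a large binary field assigns to each user a uniform $L$-bit string, such that the strings of any $k + 1$ users are independent. One evaluation takes $\OO(k)$ operations in a field whose elements have $\OO(L + \log n)$ bits.

\subsection{Many birthdays that point to each other} \label{sec:bingo}

The parameters are $D \geq D_0$ and three bit lengths $b$, $f$, and $w$, with $n \leq 2^{\rho f D}$. The blocks are the vertices of $H$.
\begin{itemize}
\itemsep=0ex
\item Give user $u$ a string of $bD$ bits, $(k + 1)$-wise independently across users. Cut it into $b$-bit birthdays $z_1(u), \dotsc, z_D(u)$.
\item Encode $u$ with the error-correcting code of length $fD$. Cut the result into $f$-bit fragments, one for each block.
\item The \emph{record} of $u$ in block $v$ consists of her fragment for $v$ and her birthdays in the $d$ neighbors of $v$. Pad it and cut it into $h \coloneqq \lceil (f + db)/w \rceil$ pieces of $w$ bits.
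\item Block $v$ owns $h$ batches. The label of $u$ in the $i$th of them is $(z_v(u), i\text{th piece})$.
\end{itemize}
Thus $M = hD$ and $Q = 2^{b+w}$. A Bingo code is the shuffled code with these labels.

Given the lists, the tracer sorts each block by birthday. Each birthday that occurs exactly once in each of the block's $h$ lists yields an \emph{entry}, consisting of that birthday and the reassembled record. If a block has more than $k$ entries, all of them are discarded. Two entries in adjacent blocks are \emph{linked} if each one's record names the other one's birthday for the other one's block.

Let $\Gamma$ be the graph of entries and links. Entries in the same block have distinct birthdays, so the links between two adjacent blocks form a matching. A \emph{thread} is a set of entries in distinct blocks such that any two of them in adjacent blocks are linked. The correct entries of any one user form a thread.

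\subsection{Pulling one thread out of the graph}

A few bad blocks can connect the threads of different pirates, so connected components do not suffice. The following is a simplified form of the cluster-preserving clustering of Larsen, Nelson, Nguyen, and Thorup \cite{LNNT16}. The matching structure allows a short proof and a running time nearly linear in $D$.

\begin{proposition} [Long threads can be isolated] \label{pro:thread}
Let $0 < \delta \leq \psi\alpha/(4d)$. There is a randomized algorithm that runs in time $\OT(k^3 D)$ and outputs at most $5k^2$ sets of entries. If $\Theta$ is a thread of size at least $(1 - \delta)D$, then with probability at least $1/2$ some output $S$ satisfies
\[ |S| \leq (1 + \alpha/2)D \qquad\text{and}\qquad |S \cap \Theta| \geq (1 - 2\delta)D. \]
\end{proposition}

\begin{proof}
To \emph{prune} a set $S$ of entries, repeatedly delete an entry that has fewer than $0.9d$ neighbors in $S$. For $A \subseteq S$, let $\cut(A)$ count the links between $A$ and $S \setminus A$. To form $\grow(A)$, first add to $A$ all of its neighbors in $S$, and then repeatedly add any entry of $S$ that has at least $0.6d$ neighbors in the current set.

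The algorithm keeps a pool of sets, which initially contains only the set of all entries. While the pool is nonempty, it removes a set $S$ and prunes it. If $|S| \leq (1 + \alpha/2)D$, it outputs $S$. Otherwise it runs the sparse-cut procedure on $\Gamma[S]$ with $\zeta = 1/(20k^2)$. If a cut $(A, S \setminus A)$ is returned, it puts $\grow(A)$ and $\grow(S \setminus A)$ in the pool. We call this a split.

\emph{Step 1: both sides of a split are large.}
Let $A$ be the smaller side and $a \coloneqq |A|$. As $S$ is pruned, the degrees in $\Gamma[A]$ sum to at least $0.9da - a/30 \geq 0.8da$. Let $B_i$ be the set of blocks with at least $i$ entries of $A$, so that $\sum_i |B_i| = a$. Because links form matchings, the same degrees sum to at most $\sum_i e(B_i, B_i)$. By \eqref{eq:mix}, this is at most $da(a/D + 0.01)$. Hence $a \geq D/2$.

\emph{Step 2: there are at most $4k^2$ splits.}
Consider growing either side. The first stage adds at most $\cut(A)$ entries and leaves at most $d\cut(A)$ crossing links. Every later addition lowers the number of crossing links by at least $0.2d$. So each side gains at most $6\cut(A) \leq a/5$ entries. With $s \coloneqq |S| \geq 2a$, the squared sizes of the two new sets sum to at most
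\[ (1.2a)^2 + (s - 0.8a)^2 = s^2 - 1.6sa + 2.08a^2 \leq s^2 - a^2 \leq s^2 - D^2/4. \]
The sum of squared sizes in the pool starts at no more than $k^2D^2$, which proves the claim. The bounds on time and on the number of outputs follow. There are at most $8k^2 + 1$ calls to the sparse-cut procedure, so with probability at least $1/2$ none of them fails. Assume this from now on.

\emph{Step 3: the thread has a core.}
Identify the entries of $\Theta$ with their blocks, and let $a_0 \leq \delta D$ be the number of blocks that $\Theta$ misses. Prune $\Theta$ and call the result $C$. If $a_0 = 0$, nothing is deleted. Otherwise, suppose that $a_0$ entries get deleted. When deleted, each has more than $0.1d$ neighbors in $H$ among the blocks that are missed or already deleted. So the missed blocks and the first $a_0$ deleted ones form a set $B$ of size $2a_0$ with $e(B, B) > 0.1d|B|$. This contradicts \eqref{eq:mix}, as $\delta \leq 0.01$. Hence $|C| \geq (1 - 2\delta)D$. Moreover, $C$ survives the pruning of any set that contains it.

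\emph{Step 4: the core survives a split.}
Suppose that $C \subseteq S$ and that $S$ is split. Let $A$ now be a side that contains at least half of $C$, and let $B \coloneqq C \setminus \grow(A)$. No edge of $H$ joins $B$ to $A \cap C$, and $|A \cap C| \geq 0.49D$. So $|B| \leq D/1000$ by \eqref{eq:mix}. Each entry of $B$ has at least $0.9d$ neighbors in $C$ and fewer than $0.6d$ in $\grow(A)$, hence more than $0.3d$ in $B$. By \eqref{eq:mix} again, $B$ is empty.

\emph{Step 5: the core is never dropped.}
Suppose that $C \subseteq S$ and $|S| > (1 + \alpha/2)D$ after pruning. Both $C$ and $S \setminus C$ have size at least $\alpha D/2$. Because links form matchings, a link can leave $C$ only toward a block that $C$ misses. So $\cut(C) \leq 2\delta dD \leq \psi\alpha D/2$. Thus a $\psi$-sparse cut exists and $S$ is split. Since the algorithm terminates, some output contains $C$.
\end{proof}

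\subsection{The tracer and its guarantee}

After building $\Gamma$, the tracer runs up to $bD$ independent \emph{rounds} of the following steps.
\begin{itemize}
\itemsep=0ex
\item Run the algorithm of Proposition~\ref{pro:thread}.
\item Turn each output $S$ into a word of $fD$ bits. In each block, take the fragment of any entry of $S$, or zeros if there is none. Decode the word. If the result is a user, call her a \emph{suspect}.
\item If, for some suspect $u$, at least $D/2$ blocks $v$ have an entry with birthday $z_v(u)$, accuse $u$ and stop.
\end{itemize}
A round takes time $\OT(k^3(b + f)D)$.

\begin{proposition} [Faithful lists suffice] \label{pro:outer}
Let $\delta$ be as in Proposition~\ref{pro:thread}, and let $b \geq 2\log_2 k + \kappa$ with $\kappa \geq 4/\delta$. Suppose that, for every fixed choice of labels that makes at least $(1 - \delta)M$ batches separating, the following holds with probability at least $1 - \eps_0$: there is a pirate to whom all but at most $\delta D/2$ of the separating batches are faithful. Then the Bingo code has error at most
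\[ \eps_1 \coloneqq \eps_0 + 2 \cdot 2^{-\delta\kappa D/4}, \]
and the expected number of rounds is at most $2 + bD\eps_1$.
\end{proposition}

\begin{proof}
In each block, independently, some two pirates share a birthday with probability at most $k^2/2^b \leq 2^{-\kappa}$. This happens in more than $\delta D/2$ blocks with probability at most $2^D 2^{-\kappa\delta D/2} \leq 2^{-\delta\kappa D/4}$. All batches of the other blocks are separating. So, except with probability $\eps_0 + 2^{-\delta\kappa D/4}$, there are a pirate $u$ and at least $(1 - \delta)D$ blocks in which the pirates' birthdays are distinct and every batch is faithful to $u$.

Such a block has at most $k$ entries, and one of them is the correct entry of $u$. These entries form a thread $\Theta$. In each round, with probability at least $1/2$, we obtain a set $S$ as in Proposition~\ref{pro:thread}. Its word is wrong in at most
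\[ (D - |S \cap \Theta|) + |S \setminus \Theta| \leq (4\delta + \alpha/2)D \leq \alpha D \]
blocks. So it decodes to $u$, who passes the birthday test. Hence each round ends in an accusation with probability at least $1/2$. This bounds the expected number of rounds, and it shows that all $bD$ rounds fail with probability at most $2^{-bD}$.

It remains to rule out a false accusation. Condition on the pirates' birthdays, the biases, the table, $\pi$, and the coins of both the pirates and the tracer. These determine the forgery, the entries, and the at most $5k^2bD$ suspects that would arise if all rounds were run. By $(k + 1)$-wise independence, the birthdays of any one innocent suspect are still uniform. Each block has at most $k \leq 2^{b/2}$ entries, so she passes the test with probability at most $2^D(k/2^b)^{D/2} \leq 2^{D - bD/4}$. Finally, $k^2 \leq 2^b$ and $b, D \geq 400$ give
\[ 2^{-bD} + 5k^2bD \cdot 2^{D - bD/4} \leq 2^{-bD/5} \leq 2^{-\delta\kappa D/4}. \qedhere \]
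\end{proof}

\section{Bingo and Joint Decoding} \label{sec:joint}

When $f$ is much larger than $b$, the birthdays cost almost no rate. To prove Theorem~\ref{thm:rate}, we therefore need only meet Challenge~\ref{cha:faithful} with $\log_2(Q)/\ell$ close to $R_{k,q}$. We adapt the joint decoders of \cite{Mou08, AT09} and apply them to batches of constant length.

\begin{proposition} [Joint decoding gives faithful lists] \label{pro:joint}
Fix $k$, $q$, $0 < R_0 < R_{k,q}$, and $\delta > 0$. There is a design such that the following holds for every sufficiently large constant $\ell$ and every $Q \leq 2^{R_0\ell}$. Lists can be computed in time $\OT(m)$ so that, if at least half of the batches are separating, then except with probability $\OO(2^{-M})$ there is a pirate to whom all but at most $\delta M/2$ of the separating batches are faithful.
\end{proposition}

\begin{proof}
Choose rationals $R_1$ and $R_2$ with $R_0 < R_1 < R_2 < R_{k,q}$, and a design for which the minimum in \eqref{eq:game} exceeds $R_2$. Mutual information is jointly continuous in the weights, the biases, and $\theta$, and the legal channels form a compact set. So we may assume that the design is rational and that every bias has full support. A triple (bias, pirates' symbols, forged symbol) takes at most $W \coloneqq |\operatorname{supp}\PP| \, q^{k+1}$ values, which we call \emph{cells}. Let $t \coloneqq \lceil \delta M/(6W) \rceil$.

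\emph{The lists.}
Fix a batch. Let $\widehat\EE$ and $\widehat H$ denote expectation and entropy with respect to a uniformly random position of the batch. For a set $S$ of labels, define
\[
    \Phi(S) \coloneqq \sum_{a \in S} \widehat\EE \log_2 \frac{1}{p(X(a))}
    - \widehat H\bigl( X(S) \bigm| p, Y \bigr),
\]
where $p$, $X(a)$, and $Y$ are the bias, the table entry of $a$, and the forged symbol at that position. Call $S$ \emph{convincing} if $|S| \leq k$ and $\Phi(S) - \Phi(S') \geq R_1|S \setminus S'|$ for all $S' \subseteq S$. The list is the union of all convincing sets. Each batch poses a problem of constant size.

\emph{Innocent labels are rarely listed.}
Condition on the columns and $\pi$, and fix a separating batch. Let $S = S' \cup A$, where $S'$ consists of pirates' labels, $A \neq \emptyset$ consists of innocent labels, and $|S| \leq k$. By the chain rule,
\[
    \Phi(S) - \Phi(S') = \sum_{a \in A} \widehat\EE \log_2 \frac{1}{p(X(a))}
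    - \widehat H\bigl( X(A) \bigm| X(S'), p, Y \bigr).
\]
Fix the joint type, that is, the empirical distribution, of $(p, X(S), Y)$. At most $2^{\ell \widehat H(X(A) \mid X(S'), p, Y)}$ values of the table entries of $A$ produce this type. By Lemma~\ref{lem:blind}(c), each value has probability $2^{-\ell\sum_{a \in A} \widehat\EE \log_2(1/p(X(a)))}$. So the type has probability at most $2^{-\ell(\Phi(S) - \Phi(S'))}$. There are at most $(\ell + 1)^W$ types. Summing over $S'$ and $A$, the batch lists an innocent label with probability at most
\[
    2^k (\ell + 1)^W \sum_{i=1}^k Q^i 2^{-R_1\ell i}
    \leq k 2^k (\ell + 1)^W 2^{-(R_1 - R_0)\ell} = 2^{-\Omega(\ell)}.
\]
These events are conditionally independent across batches. So $t$ or more of them occur with probability at most $2^M 2^{-\Omega(t\ell)}$.

\emph{The attack looks like a legal channel.}
Let $\xi > 0$ be a small constant, to be chosen independently of $\ell$. Let $\widehat\Pi$ be the empirical distribution of $(p_j, x_j, y_j)$ over $j \in J$. Let $\theta(y \mid x) \coloneqq \widehat\Pi(y \mid x)$, extended legally to inputs that do not occur. By the marking assumption, $\theta$ is legal. Define
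\[ \Pi(p, x, y) \coloneqq \Pr[X = x] \Pr[p \mid X = x] \, \theta(y \mid x). \]
By Lemma~\ref{lem:blind}(a) and Hoeffding's inequality, $\widehat\Pi(x)$ is within $\xi$ of $\Pr[X = x]$ except with probability $2e^{-2\xi^2N}$. Given all the $x_j$, the forgery is fixed and the $p_j$ are independent with laws $\Pr[\,\cdot \mid X = x_j]$. So $\widehat\Pi(p, x, y)$ is within $\xi$ of $\widehat\Pi(x)\,\theta(y \mid x)\Pr[p \mid X = x]$, with the same exceptional probability. Hence $\widehat\Pi$ and $\Pi$ differ by at most $2\xi$ in every cell, except with probability $4We^{-\xi^2M\ell}$.

\emph{Most batches are typical.}
Call a separating batch \emph{typical} if its empirical distribution differs from $\widehat\Pi$ by at most $\xi$ in every cell. If more than $2W(t - 1)$ separating batches are atypical, then $t$ of them deviate in the same cell and the same direction, and so does their union. By Lemma~\ref{lem:blind}(b) and Hoeffding's inequality without replacement, this has probability at most $2W \cdot 2^M e^{-2\xi^2t\ell}$.

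\emph{One set of pirates convinces in all typical batches.}
For $S \subseteq K$, let $I(S) \coloneqq I(X_S ; Y \mid p)$ under $\Pi$. View $\theta$ as a legal channel with $k$ inputs that ignores $k - |K|$ of them. This shows that $I(K) > kR_2 \geq |K|R_2$. Let $S^*$ maximize $I(S) - R_2|S|$. Then $S^*$ is nonempty, and
\[ I(S^*) - I(S') \geq R_2|S^* \setminus S'| \qquad\text{for all } S' \subseteq S^*. \]
In a separating batch, the value of $\Phi$ on the labels of $S$ is a function of the batch's empirical distribution on cells. The same function evaluated at $\Pi$ equals $H(X_S \mid p) - H(X_S \mid p, Y) = I(S)$. The biases have full support, so these finitely many functions are uniformly continuous. Choose $\xi$ so that moving each cell by at most $3\xi$ changes each function by at most $(R_2 - R_1)/2$. Then the labels of $S^*$ form a convincing set in every typical batch.

Outside the exceptional events, all but $(2W + 1)(t - 1) \leq \delta M/2$ of the separating batches are faithful to any fixed member of $S^*$. Since $t \geq \delta M/(6W)$, the exceptional probabilities sum to $\OO(2^{-M})$ once $\ell$ is large enough.
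\end{proof}

\section{Assembling the Proofs of the Two Theorems} \label{sec:wrap}

Both theorems follow by feeding a guarantee on the lists into Proposition~\ref{pro:outer}.

\begin{proof} [Proof of Theorem~\ref{thm:main}]
Use the design of Section~\ref{sec:score} and the lists of Section~\ref{sec:lists}. Take $\rho = 1/2$, which fixes $\alpha$, and let $\delta \coloneqq \min(\eta, \psi\alpha/(4d))$. Set
\[
    w = \kappa \coloneqq \Bigl\lceil \frac\gamma2 \log_2 k + \frac4\delta \Bigr\rceil, \qquad
    b = f \coloneqq \lceil 2\log_2 k \rceil + w, \qquad
    D \coloneqq \Bigl\lceil \frac{c_1\nu}{w} \Bigr\rceil, \qquad
    \ell \coloneqq c_2 k^2 b,
\]
where $c_1$ and $c_2$ are large integer constants. Then $b = \OO(w)$, $h = \OO(1)$, and $Q = \OO(k^{2+\gamma})$. Also $w = \OO(\nu)$, because $k \leq n$. So we can choose $c_1 \geq 16/\delta$ such that $D \geq D_0$ and the error-correcting code of length $fD \geq c_1\nu$ exists. It has at least $n$ codewords. The length of the Bingo code is $m = hD\ell = \Theta(k^2\nu)$.

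Since $Q \leq 2^{2b}$, we can choose $c_2$ such that $Qe^{-c\ell/k^2} \leq 2^{-w - 4h/\delta}$. Apply Proposition~\ref{pro:simple} with $t = \lceil \delta D/4 \rceil$, noting that $2(t - 1) \leq \delta D/2$ and $\binom Mt \leq 2^{hD}$. The hypothesis of Proposition~\ref{pro:outer} then holds with
\[ \eps_0 = 2k \cdot 2^{-wD} + 2 \cdot 2^{-\delta wD/4}. \]
We have $\delta wD/4 \geq 4\nu$, $k \leq 2^\nu$, and $\nu \geq 2$. So the error is at most
\[ \eps_1 \leq 2^{1 - 3\nu} + 2^{2 - 4\nu} \leq 2^{-\nu} \leq \eps. \]

The key consists of the biases, a table of $Qm$ bits, $\pi$, the birthday polynomial, $H$, and the preprocessed error-correcting code. It is generated in time $\poly(m)$. A codeword requires time $\OT(k\nu)$ to compute the labels, followed by $m$ table lookups. Computing the lists and $\Gamma$ takes time $\OT(Qm) = \OT(k^{2+\gamma}m)$. A round takes time $\OT(k^3\nu) = \OT(km)$. There are at most $bD = \OO(\nu)$ rounds, and at most $2 + \OO(\nu 2^{-\nu}) = \OO(1)$ in expectation.
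\end{proof}

\begin{proof} [Proof of Theorem~\ref{thm:rate}]
Choose $R_0 < R_{k,q}$ and $\rho < 1$ with $\rho^2R_0 > R$. This fixes $\alpha$. Set $\delta \coloneqq \psi\alpha/(4d)$, $\kappa \coloneqq 4/\delta$, and $b \coloneqq \lceil 2\log_2 k + \kappa \rceil$. Let $w \coloneqq f + db$, so that $h = 1$ and $M = D$. Let $\ell \coloneqq \lceil (b + w)/R_0 \rceil$, so that $Q \leq 2^{R_0\ell}$. Choose the constant $f$ so large that $f \geq \rho R_0\ell$ and that Proposition~\ref{pro:joint} applies. Use the design and lists of that proposition.

Given $m$, let $D \coloneqq \lfloor m/\ell \rfloor$ and fill the leftover positions with a fixed symbol. The code has room for $2^{\rho fD} \geq 2^{\rho^2R_0(m - \ell)} \geq 2^{Rm}$ users when $m$ is large. By Propositions \ref{pro:joint} and \ref{pro:outer}, its error is $\OO(2^{-D}) = 2^{-\Omega(m)}$. All parameters other than $D$ are constants. So key generation takes time $\poly(m)$, while encoding, computing the lists, and each round take time $\OT(m)$. There are $\OO(m)$ rounds in the worst case and $\OO(1)$ in expectation.
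\end{proof}

\end{document}
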